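\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,lmodern}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\Qpbar}{\bar{\mathbf{Q}}_p}
\newcommand{\Qb}{\breve{\mathbf{Q}}_p}
\newcommand{\B}{\mathbf{B}}
\newcommand{\BdR}{\B_{\mathrm{dR}}}
\newcommand{\Bst}{\B_{\mathrm{st}}}
\newcommand{\Bcris}{\B_{\mathrm{cris}}}
\newcommand{\Be}{\B_{\mathrm{e}}}
\newcommand{\Ainf}{\mathbf{A}_{\mathrm{inf}}}
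\newcommand{\DdR}{\mathbf{D}_{\mathrm{dR}}}
\newcommand{\Dst}{\mathbf{D}_{\mathrm{st}}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Iw}{\mathrm{Iw}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\pr}{pr}

\title{\textbf{Universal norms of arbitrary $p$-adic representations\\ and perfectoid fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be an algebraic extension of a $p$-adic field whose completion is not perfectoid. For every $p$-adic Galois representation, de Rham or not, we determine up to finite index the universal norms from $L$ in the exponential and geometric Bloch--Kato groups of each finite subextension. Their corank never exceeds the dimension of the representation. We also determine exactly the representations for which the boundedness of the geometric corank is equivalent to the field not being perfectoid. These results strengthen and generalise a theorem of Ponsinet.
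\end{abstract}

\noindent{\small\textbf{Keywords:} Iwasawa theory, universal norms, perfectoid fields.}

\noindent{\small\textbf{Mathematics Subject Classification (2020):} Primary: 11R23. Secondary: 11F80, 14G45.}

\tableofcontents

\section{Introduction}

Let $p$ be a prime number. In this article we measure the size of the universal norms of a $p$-adic Galois representation in an arbitrary algebraic extension, and we decide when this size detects perfectoid fields.

Throughout, $K$ is a finite extension of $\Qp$ inside an algebraic closure $\Qpbar$, with absolute Galois group $G_K$, and $L\subseteq\Qpbar$ is an extension of $K$. The letter $F$ always denotes a \emph{finite} extension of $K$. We consider a $p$-adic representation $V$ of $G_K$ of dimension $d$, a $G_K$-stable lattice $T$ in $V$, and the Tate dual $W=V^*(1)$. The cyclotomic character has Hodge--Tate weight $1$.

\subsection{Motivation}

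For $*\in\{e,f,g\}$, let $\HH^1_*(F,V)$ be the Bloch--Kato group \cite{BK} defined by $\Be$, $\Bcris$ and $\BdR$ respectively, and let $\HH^1_*(F,T)$ be its preimage in $\HH^1(F,T)$. The limit along the corestriction maps
\[
\HH^1_{\Iw,*}(K,L,T)=\varprojlim_{F\subseteq L}\HH^1_*(F,T)
\]
is the module of $*$-universal norms. Ponsinet \cite{Po3} has proved the following, extending results of Coates and Greenberg \cite{CG} on abelian varieties and of Bondarko \cite{Bo} on $p$-divisible groups.

\begin{theorem}[Ponsinet]\label{thm:ponsinet}
If $V$ is de Rham with at least one Hodge--Tate weight $>0$, and if $\HH^1_{\Iw,g}(K,L,T)=0$, then the completion $\hat L$ is perfectoid.
\end{theorem}

Thus a non-perfectoid extension has at least one non-zero universal norm. This leaves three questions. Which classes are universal norms from such an extension? Is the de Rham hypothesis needed? For which $V$ can the implication be made into an equivalence? We answer them below.

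Earlier work related to the last question concerns de Rham representations over perfectoid fields. Universal norms have been computed for abelian varieties in \cite{CG}, in the cyclotomic tower by Perrin-Riou \cite{PR} and Berger \cite{Be1}, and under hypotheses on the weights or on the density of $L$ in period rings by Ponsinet \cite{Po1,Po2}. See \cite{SS} for a variant for $B$-pairs and for a report on recent work of Berger on twisted cyclotomic towers.

\subsection{Main results}\label{subsec:results}

For $F\subseteq L$, let $\Nc_*(F,L,V)$ be the $\Qp$-subspace of $\HH^1_*(F,V)$ spanned by the image of $\HH^1_{\Iw,*}(K,L,T)$, and set
\[
\rho_*(F)=\dim_{\Qp}\HH^1_*(F,V)/\Nc_*(F,L,V).
\]
So $\rho_*(F)=0$ means that the universal norms have finite index in $\HH^1_*(F,T)$.

Let $e_p(L)$ and $f_p(L)$ be the suprema, for $F\subseteq L$, of the $p$-adic valuations of the ramification index and of the residue degree of $F/\Qp$. We attach to $L$ the following subring $\B_L$ of $\Bst$.
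\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
$\B_L$ & $f_p(L)<\infty$ & $f_p(L)=\infty$\\ \hline
$e_p(L)<\infty$ & $\Be$ & $\Bcris$\\ \hline
$e_p(L)=\infty$ & $\Bst^{\varphi=1}$ & $\Bst$\\ \hline
\end{tabular}
\end{center}
Let $\HH^1_L(F,W)$ be the kernel of $\HH^1(F,W)\to\HH^1(F,\B_L\otimes W)$. We write $\perp$ for orthogonal complements under local Tate duality.

\begin{theorem}\label{thm:A}
Let $V$ be any $p$-adic representation of $G_K$. If $\hat L$ is not perfectoid, then, for every $F\subseteq L$,
\begin{align*}
\Nc_e(F,L,V)&=\HH^1_e(F,V),\\
\Nc_g(F,L,V)&=\HH^1_e(F,V)+\HH^1_L(F,W)^\perp .
\end{align*}
In particular, $\rho_e(F)=0$, $\rho_f(F)\le d$ and $\rho_g(F)\le d$.
\end{theorem}

The bound $d$ is attained (see \S\ref{subsec:cft}), and the first equality has an effective form (Proposition~\ref{prop:exp}). Theorem~\ref{thm:ponsinet} is a special case of the next statement.

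\begin{corollary}\label{cor:A}
Let $V$ be any $p$-adic representation other than a de Rham representation with all Hodge--Tate weights $\le0$. If $\HH^1_{\Iw,g}(K,L,T)$ is trivial, or merely has finite $\Zp$-rank with $L/K$ infinite, then $\hat L$ is perfectoid.
\end{corollary}

We turn to the equivalence. Set
\[
r(V)=d-\dim_K\DdR(W)/\Fil^0\DdR(W).
\]
Let $V^+$ be the largest subrepresentation of $V$ such that $\HH^1(F,V^+)$ maps into $\HH^1_g(F,V)$ for all $F$. One has $\dim V^+\le r(V)$. If $V$ is de Rham, then $r(V)$ is the number of Hodge--Tate weights $>0$ and $V^+$ is the largest subrepresentation with all weights $>0$, so that equality is Panchishkin's condition (see \S\ref{subsec:BK}).

\begin{theorem}\label{thm:B}
Let $V$ be any $p$-adic representation of $G_K$. If $\dim V^+<r(V)$, then the following are equivalent.
\begin{enumerate}
\item The field $\hat L$ is perfectoid.
\item There exists $F\subseteq L$ with $\rho_g(F)>d$.
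\item The integers $\rho_g(F)$, for $F\subseteq L$, are unbounded.
\end{enumerate}
If $\dim V^+=r(V)$, then the cyclotomic $\Zp$-extension satisfies the first condition but not the third.
\end{theorem}

\begin{corollary}\label{cor:B}
\begin{enumerate}
\item Assume that $V^+=0$, that $r(V)>0$ and that $L/K$ is infinite. Then $\hat L$ is perfectoid if and only if $\HH^1_{\Iw,g}(K,L,T)$ has finite $\Zp$-rank.
\item Assume that $V$ is de Rham and does not satisfy Panchishkin's condition. Then $\hat L$ is perfectoid if and only if the $e$-universal norms have infinite index in $\HH^1_e(F,T)$ for some $F\subseteq L$.
\end{enumerate}
\end{corollary}

\begin{remark}
Corollary~\ref{cor:A} fails for some of the representations it excludes \cite[\S5.3]{Po3}. If $V$ is not de Rham, the dimension of $\HH^1_g(F,V)/\HH^1_e(F,V)$ may grow linearly with $[F:K]$, so the bound on $\rho_g$ does not follow from the vanishing of $\rho_e$. For such $V$ we prove an equivalence only for $*=g$.
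\end{remark}

\subsection{Outline of the proof}

If $\hat L$ is not perfectoid, the differents of the fields $F\subseteq L$ are bounded. Their rings of integers are then uniformly bounded in $\BdR^+$, and the first equality of Theorem~\ref{thm:A} follows by taking traces, in the spirit of \cite{CG}.

For the second equality we must find, by duality, the classes in $\HH^1(K,W)$ which become limits of exponential classes along $L$. The idea of studying this closure comes from \cite{Po3}. Such a class yields a sequence of almost $G_L$-invariant sections of a vector bundle on the Fargues--Fontaine curve. A slope argument shows that these sections approach a de Rham subsheaf, to which the $p$-adic monodromy theorem applies. The operators $\varphi$ and $N$ then detect $f_p(L)$ and $e_p(L)$.

For Theorem~\ref{thm:B} we also need an upper bound for the universal norms of an arbitrary $V$ when $\hat L$ is perfectoid. Since the differents now tend to infinity, differentiation with respect to a uniformiser is well defined on an ultraproduct of local fields. Iwasawa cohomology maps to this differential field, and universal norms satisfy a linear differential equation there. The Cartier operator shows that independent classes remain independent over the constants, which bounds their number. Differential equations play a comparable role in Berger's treatment of the cyclotomic tower \cite{Be1}, and ultrapowers were applied to perfectoid fields, for other purposes, by Jahnke and Kartas \cite{JK}.

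\subsection{Organisation of the article}

Section~\ref{sec:periods} contains the estimates in period rings. Section~\ref{sec:BK} sets up duality for representations which need not be de Rham. Theorem~\ref{thm:A} is proved in section~\ref{sec:non} and Theorem~\ref{thm:B} in section~\ref{sec:perf}. Section~\ref{sec:ex} gives examples.

\subsection{Notation}

The valuation $v$ of $\Cp$ is normalised by $v(p)=1$. We write $\delta(F)$ for the valuation of the different of $F/\Qp$, and $F_0$ for the maximal unramified subfield of $F$. The completed maximal unramified extension of $\Qp$ is $\Qb$. Unadorned tensor products are over $\Qp$, and the rank of a $\Zp$-module $M$ is the dimension of $M[1/p]$. Banach representations of $G_K$ carry $G_K$-invariant norms. We write $\kappa_a$ for a $\Zp$-valued Kummer cocycle of $a$.

\section{$p$-adic period rings and the different}\label{sec:periods}

\subsection{Perfectoid fields}

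The field $\hat L$ is perfectoid if and only if $L$ is deeply ramified \cite[Remark~3.3]{Sc}. Hence \cite[\S2]{CG} gives the following.

\begin{proposition}[Coates--Greenberg]\label{prop:CG}
The field $\hat L$ is perfectoid if and only if $\delta(F)$ is unbounded for $F\subseteq L$. In that case, for each finite extension $K'$ of $K$, the difference $\delta(K'F)-\delta(F)$ tends to $0$ as $F$ increases to $L$.
\end{proposition}

Since $\delta(K'F)\le\delta(K')+\delta(F)$, being perfectoid is insensitive to finite extensions and to unramified extensions. If $\hat L$ is perfectoid, then its value group is $p$-divisible, and $G_L$ has $p$-cohomological dimension $\le1$ by tilting \cite[\S3]{Sc}.

\subsection{$p$-adic period rings}\label{subsec:rings}

Let $t\in\BdR^+$ be the cyclotomic period. We give $\B_m=\BdR^+/t^m\BdR^+$ the norm whose unit ball is the image of $\Ainf$. We set $\ell=\log([p^\flat]/p)$, so that $\Bst^+=\Bcris^+[\ell]$, with $\varphi\ell=p\ell$, $N\ell=-1$, $\theta(\ell)=0$ and $(g-1)\ell=\kappa_p(g)t$. Let $U=(\Bcris^+)^{\varphi=p}$. For $m\ge0$, the fundamental exact sequence gives an exact sequence of Banach representations
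\begin{equation}\label{eq:fund}
0\to V\to X_m(V)\to Y_m(V)\to0,
\end{equation}
where $X_m(V)=\Fil^{-m}\Be\otimes V$ and $Y_m(V)=(t^{-m}\BdR^+/\BdR^+)\otimes V$.

A \emph{torsion representation} is a $\BdR^+$-module of finite length with a continuous semilinear action of $G_K$. We use the following known results.

\begin{itemize}
\item[(a)] (Tate, Sen; see \cite{Se,Fo2}.) A $\Cp$-representation is the direct sum of a successive extension of copies of $\Cp$ and of a representation which, like its dual, has no cohomology. The space $\HH^i(K,\Cp)$ is a $K$-line for $i=0,1$ and vanishes for $i>1$. Hence the cohomology of a torsion representation is finite dimensional and concentrated in degrees $0$ and $1$.
\item[(b)] (Fontaine \cite{Fo1}.) The spaces $X_m(V)$ and the torsion representations are almost $\Cp$-representations. A continuous equivariant linear map between almost $\Cp$-representations has closed image.
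\item[(c)] (Fargues--Fontaine \cite{FF}.) An equivariant vector bundle on the curve is a pair $\Ec=(\Ec_{\mathrm e},\Ec_\infty)$ formed by a $\Be$-representation and a stable $\BdR^+$-lattice in $\BdR\otimes_{\Be}\Ec_{\mathrm e}$. Its space of sections is $\Ec_{\mathrm e}\cap\Ec_\infty$. Bundles have Harder--Narasimhan filtrations, and bundles with negative slopes have no non-zero sections. For a $(\varphi,N)$-module $D$ over $K_0$, the sections of the associated bundle are
\begin{equation}\label{eq:sections}
(\Bst\otimes_{K_0}D)^{\varphi=1,N=0}\cap(\BdR^+\otimes_{K_0}D)=(\Bst^+\otimes_{K_0}D)^{\varphi=1,N=0}.
\end{equation}
\item[(d)] (Berger \cite[\S2.3]{Be2}.) If $\BdR\otimes_{\Be}\Ec_{\mathrm e}$ is a trivial $\BdR$-representation, then $\Ec$ is potentially semistable: the module $\Bst\otimes_{\Be}\Ec_{\mathrm e}$ is spanned by its invariants under some open subgroup of $G_K$.
\end{itemize}

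\subsection{Algebraic numbers in $\BdR^+$}\label{subsec:taylor}

Let $\pi$ be a uniformiser of $F$, and let $P\in\Oc_{F_0}[u]$ be its Eisenstein polynomial, of degree $e$. Set $\partial=u\,d/du$, and write $\partial P=p^\nu Q$ with $Q\in\Oc_{F_0}[u]$ not divisible by $p$. The monomials of $Q$ have degrees in $[1,e]$, so $1/e\le v(Q(\pi))\le1$. Since $v(P'(\pi))=\delta(F)$, we obtain
\[
\delta(F)-1<\nu\le\delta(F).
\]
Let $\nabla$ be the derivation $Q^{-1}\partial$ of $F_0[u,1/Q]$. The element $\xi=P([\pi^\flat])$ generates the kernel of $\theta$ in $\Ainf$. The following lemma is close to Colmez's description of the topology induced by $\BdR^+$ on $\Qpbar$ \cite{Co}.

\begin{lemma}\label{lem:taylor}
For $m\ge1$ there is a constant $C_m$, depending only on $p$ and $m$, such that for all $f\in\Oc_{F_0}[u]$ one has in $\B_m$
\begin{gather}
\|f(\pi)\|\le C_m\,p^{(m-1)\delta(F)},\label{eq:bound}\\
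\Bigl\|p^{(m-1)\nu}f(\pi)-(\nabla^{m-1}f)(\pi)\frac{(-\xi)^{m-1}}{(m-1)!}\Bigr\|\le C_m\,p^{-\nu}.\label{eq:leading}
\end{gather}
\end{lemma}

\begin{proof}
By the Leibniz rule, the map
\[
f\mapsto\sum_{j=0}^{m-1}\frac{(\nabla^jf)([\pi^\flat])}{j!}\,(-p^{-\nu}\xi)^j
\]
is a morphism of $F_0$-algebras $F_0[u]\to\B_m$. It kills $P$ because $\nabla P=p^\nu$. It therefore sends $u$ to the unique root of $P$ lifting $\pi\in\Cp$, and $f$ to $f(\pi)$.

As $Q(\pi)$ divides $p$, we can write $p=aQ([\pi^\flat])+b\xi$ in $\Ainf$. Raising to the $m$-th power shows that $\|Q([\pi^\flat])^{-1}\|\le p^m$ in $\B_m$. Since $\nabla^jf\in Q^{-2j}\Oc_{F_0}[u]$, the elements $(\nabla^jf)([\pi^\flat])/j!$ are bounded in terms of $p$ and $m$. Both inequalities follow.
\end{proof}

\subsection{Almost invariant sequences}

In this subsection $\hat L$ is not perfectoid. For an element $y$ of a Banach representation of $G_K$, set $\omega(y)=\sup_{g\in G_L}\|(g-1)y\|$. If $\omega(y)<\varepsilon$, the elements $g$ with $\|(g-1)y\|<\varepsilon$ form an open subgroup containing $G_L$, which is therefore $G_F$ for some $F\subseteq L$. We call a sequence $(y_k)$, bounded or not, \emph{almost invariant} if $\omega(y_k)\to0$.

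The next result is an analogue of Ax's inequality \cite{Ax}. The invariants of $\B_m$ under $G_L$ were computed by Iovita and Zaharescu \cite{IZ}.

\begin{proposition}\label{prop:ax}
For each torsion representation $Y$ there is a constant $C$ such that $\dist(y,L\otimes_KY^{G_K})\le C\omega(y)$ for all $y\in Y$.
\end{proposition}

\begin{proof}
By (a), the coboundary map from $Y$ to the Banach space of continuous $1$-cocycles of $G_K$ has finite dimensional cokernel, and hence closed image. The open mapping theorem gives the statement for $L=K$.

In general, let $\varepsilon>\omega(y)$ and choose $F\subseteq L$ with $\|(g-1)y\|<\varepsilon$ on $G_F$. Let $(a_i)$ be an $\Oc_K$-basis of $\Oc_F$ and $(a_i^*)$ its dual basis for the trace. We have $v(a_i^*)\ge-\delta(F)$. By Proposition~\ref{prop:CG} and \eqref{eq:bound}, the operator norms of the $a_i$ and $a_i^*$ on $Y$ are bounded independently of $F$. Set $y_i=\sum_\sigma\sigma(a_i^*y)$, where $\sigma$ runs through representatives of $G_K/G_F$ including $1$. Then $y=\sum_ia_iy_i$, and $\|(g-1)y_i\|=O(\varepsilon)$ for all $g\in G_K$. By the first case, each $y_i$ is within $O(\varepsilon)$ of $Y^{G_K}$. We conclude by the ultrametric inequality.
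\end{proof}

\begin{corollary}\label{cor:ax}
Let $M$ be a free $\BdR^+$-representation of finite rank and $Y$ a torsion quotient of $M$. Let $(y_k)$ be a sequence in $M$ which is almost invariant in every $M/t^nM$. Then the distance in $Y$ from the image of $y_k$ to the image of $L\otimes_KM^{G_K}$ tends to $0$.
\end{corollary}

\begin{proof}
The spaces $(M/t^nM)^{G_K}$ are finite dimensional, with inverse limit $M^{G_K}$. So for large $n$, the spaces $(M/t^nM)^{G_K}$ and $M^{G_K}$ have the same image in $Y$. Apply Proposition~\ref{prop:ax} to $M/t^nM$.
\end{proof}

\begin{proposition}\label{prop:st}
Let $R$ be a $p$-adic representation of $G_K$ and $D=\Dst(R)$. Assume that $(\Bst\otimes R)^{G_F}=F_0\otimes_{K_0}D$ for all $F$. Let $m$ be so large that $M=t^{-m}\BdR^+\otimes R$ contains $\DdR(R)$. Then
\[
S=(\Bst^+\otimes_{K_0}D)^{\varphi=1,N=0}
\]
is a closed subspace of $X_m(R)$, and $\dist(b_k,S)\to0$ for every almost invariant sequence $(b_k)$ in $X_m(R)$.
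\end{proposition}

\begin{proof}
Let $M'=\BdR^+\otimes_K\DdR(R)\subseteq M$, and consider the decreasing sequence of equivariant bundles
\[
\Ec_j=(\Be\otimes R,\ M'+t^jM).
\]
Let $\Pc_j$ be the step of the Harder--Narasimhan filtration of $\Ec_j$ which collects the slopes $\ge0$. It is equivariant and has the same sections as $\Ec_j$. The map $\Pc_{j+1}\to\Ec_j/\Pc_j$ vanishes for slope reasons, so $\Pc_{j+1}\subseteq\Pc_j$. The ranks of the $\Pc_j$ are eventually constant, and from then on their degrees form a decreasing sequence of non-negative integers. Hence $\Pc_j$ is equal to a fixed bundle $\Pc$ for large $j$, and
\[
\Pc_\infty\subseteq\bigcap_j(M'+t^jM)=M'.
\]
Thus $\BdR\otimes_{\Be}\Pc_{\mathrm e}$ is a subrepresentation of $\BdR\otimes_K\DdR(R)$, and so is trivial. By (d) and the hypothesis on $D$, we have $\Pc_{\mathrm e}\subseteq\Bst\otimes_{K_0}D$. Since $M'\cap(\BdR\otimes_{K_0}D)=\BdR^+\otimes_{K_0}D$, the equality \eqref{eq:sections} shows that the sections of $\Pc$ lie in $S$. Conversely, the elements of $S$ are sections of every $\Ec_j$. For large $j$ we therefore have
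\[
S=\Ker\bigl(X_m(R)\to M/(M'+t^jM)\bigr).
\]
This map has closed image by (b). The images of the $b_k$ tend to $0$ by Corollary~\ref{cor:ax}, because $M^{G_K}\subseteq M'$. The open mapping theorem completes the proof.
\end{proof}

\section{Bloch--Kato groups and duality}\label{sec:BK}

\subsection{Bloch--Kato groups}\label{subsec:BK}

The tangent space $t_W=((\BdR/\BdR^+)\otimes W)^{G_K}$ is finite dimensional by Sen theory. It contains $s_W=\DdR(W)/\Fil^0\DdR(W)$, and the inclusion may be strict if $W$ is not de Rham. The formation of both spaces commutes with finite extensions of $K$. The connecting maps of \eqref{eq:fund} define
\[
\exp_F:F\otimes_Kt_W\to\HH^1(F,W).
\]
Its image is $\HH^1_e(F,W)$. Its kernel is a quotient of $(\Be\otimes W)^{G_F}$, and so has dimension $\le d$. Under $\exp_F$, traces correspond to corestrictions. For a $K$-subspace $s$ of $t_W$, we set
\[
\HH^1_s(F,V)=\exp_F(F\otimes_Ks)^\perp .
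\]
Let also $\HH^1_+(F,V)$ be the kernel of $\HH^1(F,V)\to\HH^1(F,\BdR^+\otimes V)$. The next statement is due to Bloch and Kato for de Rham representations (compare \cite{Fo1} for the general case).

\begin{proposition}\label{prop:dual}
One has $\HH^1_{t_W}(F,V)=\HH^1_+(F,V)$ and $\HH^1_{s_W}(F,V)=\HH^1_g(F,V)$.
\end{proposition}

\begin{proof}
Let $J=(\BdR/\BdR^+)(1)$, so that $\HH^1(F,J)=\HH^1(F,\Cp)\simeq F$. For a torsion representation $Y$ and $i=0,1$, the $F$-bilinear cup product
\[
\HH^i(F,Y)\times\HH^{1-i}(F,\Hom_{\BdR^+}(Y,J))\to\HH^1(F,J)
\]
is perfect, since (a) and the five lemma reduce this to $Y=\Cp$. Passing to the limit, we find that $\HH^1(F,t^{-j}\BdR^+\otimes V)$ is dual to $\HH^0(F,(\BdR/t^j\BdR^+)\otimes W)$ for $j\ge0$. The image of the latter space in $F\otimes_Kt_W$ has the form $F\otimes_Ks_j$, where $s_0=t_W$ and $s_j=s_W$ for large $j$. Hence a class $y\in\HH^1(F,V)$ vanishes in $\HH^1(F,t^{-j}\BdR^+\otimes V)$ if and only if $x\cup y=0$ in $\HH^1(F,J)$ for all $x\in F\otimes_Ks_j$.

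Up to sign, $\exp_F(x)\cup y$ is the image of $x\cup y$ under the connecting map $\HH^1(F,J)\to\HH^2(F,\Qp(1))$. This map is non-zero, as one sees by taking $V=\Qp$ and using Tate duality. The elements $x\cup y$ form an $F$-subspace of the line $\HH^1(F,J)$, so they all vanish if and only if $y\in\HH^1_{s_j}(F,V)$.
\end{proof}

The Euler characteristic formula now gives
\begin{equation}\label{eq:dim}
0\le\dim\HH^1_g(F,V)-[F:\Qp]\,r(V)\le3d.
\end{equation}
Note that $r(V)=0$ if and only if $W$ is de Rham with $\Fil^0\DdR(W)=0$, that is, if and only if $V$ is de Rham with all weights $\le0$.

Let $V_s$ be the largest subrepresentation $V_1$ of $V$ such that $s$ maps to zero in $t_{V_1^*(1)}$. The kernels of the exponential maps have bounded dimension, so this condition holds if and only if $\HH^1(F,V_1)$ maps into $\HH^1_s(F,V)$ for all $F$. Hence $V^+=V_{s_W}$. The space $s_W$ lies in the tangent space of $(V/V^+)^*(1)$, and that tangent space has dimension $\le d-\dim V^+$. Therefore $\dim V^+\le r(V)$. On de Rham representations the tangent space is an exact functor, whose dimension is the number of weights $>0$. This gives the descriptions of $r(V)$ and $V^+$ stated in \S\ref{subsec:results}.

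A class $c\in\HH^1(F,W)$ defines an extension
\[
0\to W\to W_c\xrightarrow{\pr}\Qp\to0.
\]
For a period ring $B$, a \emph{lift} in $B\otimes W_c$ is an element which $\pr$ maps to $1\in B$. The class $c$ vanishes in $\HH^1(F,B\otimes W)$ if and only if there is a $G_F$-invariant lift. Let $\HH^1_{\mathrm{st}}(F,W)$ be the group of such classes for $B=\Bst$. The argument below goes back to Hyodo \cite{Hy}.

\begin{lemma}\label{lem:st}
The space $\HH^1_{\mathrm{st}}(F,W)/\HH^1_e(F,W)$ has dimension $\le d$.
\end{lemma}

\begin{proof}
Let $D=(\Bst\otimes W)^{G_F}$. Sending an invariant lift $z$ to $((\varphi-1)z,Nz)$ embeds the quotient in the middle cohomology of the complex
\[
D\xrightarrow{(\varphi-1,\,N)}D\oplus D\xrightarrow{(N,\,1-p\varphi)}D.
\]
This cohomology has dimension at most $\dim D^{\varphi=1}+\dim D^{p\varphi=1}\le\dim_{F_0}D\le d$.
\end{proof}

\subsection{Universal norms}

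For $s\subseteq t_W$, define $\HH^1_{\Iw,s}(K,L,T)$ and $\Nc_s(K,L,V)$ as in the introduction. Let $\Lambda_F(V)$ and $\Lambda_F(W)$ be the images of $\HH^1(F,T)$ and $\HH^1(F,T^*(1))$ in rational cohomology. By Tate duality they are dual lattices. We denote by $Z_s$ the space of classes $c\in\HH^1(K,W)$ such that, for every $k$, there exists $F\subseteq L$ with
\[
\res_F(c)\in\exp_F(F\otimes_Ks)+p^k\Lambda_F(W).
\]

\begin{lemma}\label{lem:Z}
One has $\Nc_s(K,L,V)^\perp=Z_s$.
\end{lemma}

\begin{proof}
Let $M_F=\Lambda_F(V)\cap\HH^1_s(F,V)$. By compactness, the image of $\HH^1_{\Iw,s}(K,L,T)$ in $\HH^1(K,V)$ is $M=\bigcap_{F\subseteq L}\cores(M_F)$. Again by compactness, $\langle M,c\rangle\subseteq p^k\Zp$ if and only if $\langle M_F,\res_F(c)\rangle\subseteq p^k\Zp$ for some $F\subseteq L$. The last condition means that $\res_F(c)\in p^k\Lambda_F(W)+\HH^1_s(F,V)^\perp$.
\end{proof}

\section{Universal norms over non-perfectoid fields}\label{sec:non}

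\subsection{Exponential classes}

\begin{proposition}\label{prop:exp}
Let $h\ge1$ be such that $t_V\subseteq Y_h(V)$. There is a constant $C$ such that, for every finite extension $F$ of $K$ and every integer $k\ge h\delta(F)+C$,
\[
p^k\HH^1_e(K,T)\subseteq\cores\HH^1_e(F,T).
\]
\end{proposition}

\begin{proof}
By the open mapping theorem applied to \eqref{eq:fund}, there is $\varepsilon>0$, independent of $F$, such that $\exp_F(y)\in\Lambda_F(V)$ for all $y\in Y_h(V)^{G_F}$ with $\|y\|\le\varepsilon$. Choose $a\in F$ with $\Tr_{F/K}(a)=1$ and $v(a)\ge-\delta(F)$. By \eqref{eq:bound}, the norm of $a$ in $\B_h$ is at most $C_hp^{h\delta(F)+1}$. Let $x$ run through a finite subset of $t_V$ whose image generates $\HH^1_e(K,T)$ modulo torsion. For a suitable $C$ we have $\|p^kax\|\le\varepsilon$, and
\[
\cores\exp_F(p^kax)=p^k\exp_K(x).
\]
It remains to enlarge $C$ so as to kill the finite torsion subgroup of $\HH^1(K,T)$.
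\end{proof}

\subsection{Limits of exponential classes}

For the rest of this section $\hat L$ is not perfectoid. We write $Z=Z_{t_W}$.

\begin{lemma}\label{lem:lifts}
A class $c\in\HH^1(K,W)$ belongs to $Z$ if and only if, for some $m$, there is an almost invariant sequence of lifts in $X_m(W_c)$. Moreover, $Z\cap\HH^1_+(K,W)\subseteq Z_{s_W}$.
\end{lemma}

\begin{proof}
Fix a lift $w_0\in W_c$. We may assume that $t_W\subseteq Y_m(W)$. The lifts in $X_m(W_c)$ are the elements $b=w_0-\beta$ with $\beta\in X_m(W)$. If the image $x$ of $\beta$ in $Y_m(W)$ lies in $F\otimes_Kt_W$, then $g\mapsto(g-1)b$ is a $W$-valued cocycle on $G_F$ representing $\res_F(c)-\exp_F(x)$. Every cocycle in this class is obtained by adding to $\beta$ an element of $W$. This proves that the condition is necessary.

Conversely, let $b_k=w_0-\beta_k$ be almost invariant. The images of the $\beta_k$ in $Y_m(W)$ are almost invariant. By Proposition~\ref{prop:ax} and the open mapping theorem, we may change $(\beta_k)$ by a null sequence so that these images $x_k$ lie in $L\otimes_Kt_W$. Given $j$, for large $k$ and then for large $F\subseteq L$, the cocycle $(g-1)b_k$ on $G_F$ takes its values in $p^jT^*(1)$. Thus $c\in Z$.

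If moreover $c\in\HH^1_+(K,W)$, let $z\in\BdR^+\otimes W_c$ be an invariant lift. The elements $z-b_k$ lie in $M=t^{-m}\BdR^+\otimes W$, are almost invariant in each $M/t^nM$, and have the same images in $Y_m(W)$ as the $\beta_k$. By Corollary~\ref{cor:ax}, we may then take $x_k\in L\otimes_Ks_W$.
\end{proof}

\begin{proposition}\label{prop:upper}
One has $Z\subseteq\HH^1_L(K,W)$.
\end{proposition}

\begin{proof}
Let $c\in Z$. For a finite extension $K'$ of $K$ we have $\B_{LK'}=\B_L$, and a $G_{K'}$-invariant lift yields a $G_K$-invariant lift by averaging. Replacing $K$ and $L$ by $K'$ and $LK'$, we may thus assume that $R=W_c$ satisfies the hypothesis of Proposition~\ref{prop:st}, whose notation we keep. Together with Lemma~\ref{lem:lifts}, that proposition provides an almost invariant sequence $(b_k)$ in $S$ with $\pr(b_k)\to1$.

Reduction modulo the maximal ideal of $\Oc_{\Cp}^\flat$ induces a morphism $\spe:\Bst^+\to\Qb$ which kills $t$ and $\ell$ and commutes with $\varphi$ and $G_K$. Set $\breve D=\Qb\otimes_{K_0}D$. We obtain a continuous equivariant map from $S$ to the finite dimensional unramified representation $\breve D^{\varphi=1}$. The sequence $q_k=\spe(b_k)$ is almost invariant. Since $\pr(S)\subseteq\Qp$, we have $\pr(q_k)=\pr(b_k)\to1$.

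We claim that $Nq_k\to0$ if $e_p(L)<\infty$. The vectors $Nq_k$ are fixed by $p\varphi$. By the Dieudonn\'e--Manin theorem, it suffices to show that $r_k=\lambda(Nq_k)$ tends to $0$ for each $\Qb$-linear form $\lambda$ on $\breve D$ with $\varphi\lambda=p\lambda\varphi$. Set
\[
\beta_k=(1\otimes\lambda)(b_k)\in(\Bst^+)^{\varphi=p}=U\oplus\Qp\ell .
\]
The element $-N\beta_k=(1\otimes\lambda N)(b_k)$ lies in $\Qp$, and so equals its specialisation $r_k$. Thus $\beta_k=\gamma_k+r_k\ell$ with $\gamma_k\in U$.

Let $L'$ be the maximal unramified extension of $L$. Inertia acts trivially on $\breve D$, so $(\beta_k)$ is almost invariant under $G_{L'}$, and so is $\theta(\beta_k)=\theta(\gamma_k)$. By Proposition~\ref{prop:ax} for $Y=\Cp$, we may change $(\gamma_k)$ by a null sequence so that $\theta(\gamma_k)\in L'$. Given $j$, for large $k$ and then for large $F\subseteq L'$, the cocycle $(g-1)\beta_k$ on $G_F$ takes its values in $p^j\Zp t$. Its class is the sum of an element of $\HH^1_e(F,\Qp(1))$ and of $r_k\kappa_p$. The normalised valuation of $F$ defines a linear form on $\HH^1(F,\Qp(1))$ which kills $\HH^1_e(F,\Qp(1))$ and is integral on $\HH^1(F,\Zp(1))$. Applying it gives $v(r_k)\ge j-e_p(L)$, which proves the claim.

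As $\breve D^{\varphi=1}$ is finite dimensional, we deduce that it contains a $G_L$-invariant lift $q$, with $Nq=0$ if $e_p(L)<\infty$. If $f_p(L)<\infty$, the image of $G_L$ in the automorphism group of this unramified representation has finite index in the image of $G_K$. Averaging $q$ then gives a lift in $D^{\varphi=1}$, which is killed by $N$ if $q$ is. If $f_p(L)=\infty$, we only note that $\pr$ is non-zero on $D$, and on $D^{N=0}$ when $Nq=0$. In all cases $\B_L\otimes W_c$ contains an invariant lift.
\end{proof}

\begin{lemma}\label{lem:tate}
Assume that $e_p(L)=\infty$. If $V$ is de Rham and is a successive extension of representations $\Qp(-j)$ with $j\ge0$, then $\HH^1_{\Iw,g}(K,L,T)=0$.
\end{lemma}

\begin{proof}
Iwasawa cohomology is exact in the middle, by compactness. For a subrepresentation $V'$ of $V$, the representation $\BdR\otimes V'$ is a direct summand of $\BdR\otimes V$, so $\HH^1_g(F,V')$ is the preimage of $\HH^1_g(F,V)$. We may therefore assume that $T=\Zp(-j)$, and use \cite[Example~3.9]{BK}.

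If $j=0$, then $\HH^1_g(F,\Zp)\simeq\Zp$ consists of the unramified characters, and corestriction is multiplication by the ramification index. If $j>0$, then $\HH^1_g(F,T)=\HH^0(F,V/T)$. The extension $L(\mu_{p^\infty})/L$ is infinite because $\hat L$ is not perfectoid, so $\HH^0(L,V/T)$ is finite. The groups $\HH^0(F,V/T)$ are thus eventually constant, and corestriction is then multiplication by the degree. In both cases the limit vanishes.
\end{proof}

\begin{proposition}\label{prop:lower}
One has $\HH^1_L(K,W)\subseteq Z$.
\end{proposition}

\begin{proof}
Let $z\in\B_L\otimes W_c$ be an invariant lift. It lies in $D=\Dst(W_c)$, on which we view $\varphi$ as a $\Qp$-linear operator. The projection on the generalised eigenspace for the eigenvalue $1$ is a polynomial in $\varphi$ whose value at $1$ is $1$. Applying it to $z$, we may assume that $\varphi$ is unipotent on $A=\Qp[\varphi]z$.

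The space $(\Qb\otimes A)^{\varphi=1}$ spans $\Qb\otimes A$ and is a unipotent unramified representation of $G_K$. The group $G_L$ acts trivially on it: either $f_p(L)=\infty$, or else $\varphi z=z$. Hence there is a $G_L$-invariant lift $q\in\Bst\otimes W_c$ with $\varphi q=q$, and $Nq=0$ if $Nz=0$. If $Nq=0$, then $q\in\Be\otimes W_c$, and Lemma~\ref{lem:lifts} applies to the constant sequence $q$.

Otherwise $e_p(L)=\infty$. Choose $n$ with $N^{n+1}q=0$, and consider the semistable representation
\[
\Sigma=\bigoplus_{j=0}^n\Qp\,\ell^jt^{n-j}\subseteq\Bst^{\varphi=p^n}.
\]
The map $N^n:\Sigma\to\Qp$ exhibits $\Sigma$ as an extension of $\Qp$ by a representation with graded pieces $\Qp(1),\dots,\Qp(n)$, whose Tate dual satisfies the hypotheses of Lemma~\ref{lem:tate}. By Lemmas~\ref{lem:Z} and~\ref{lem:lifts}, some $X_m(\Sigma)$ contains an almost invariant sequence of lifts. For $a\in\Sigma$ set
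\[
\iota(a)=\sum_{j=0}^n(-1)^jN^{n-j}(a)\,N^j(q).
\]
This element is fixed by $\varphi$ and killed by $N$, and $\pr\iota(a)=N^na$. Thus $\iota$ extends to a $G_L$-equivariant $\Be$-linear map $\Be\otimes\Sigma\to\Be\otimes W_c$ which preserves lifts. It maps $X_m(\Sigma)$ continuously into some $X_{m'}(W_c)$, and so $c\in Z$ by Lemma~\ref{lem:lifts}.
\end{proof}

\subsection{Computation of the universal norms}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We may assume that $F=K$. By compactness, the universal norms in $\HH^1_e(K,T)$ are the classes which are norms from every finite subextension of $L$. The first equality thus follows from Propositions~\ref{prop:CG} and~\ref{prop:exp}.

We have proved that $Z=\HH^1_L(K,W)$. By Proposition~\ref{prop:dual} and Lemma~\ref{lem:Z}, the space $\Nc_g=\Nc_g(K,L,V)$ contains $\Nc_{t_W}(K,L,V)=Z^\perp$. It also contains $\Nc_e(K,L,V)=\HH^1_e(K,V)$. Conversely, Lemma~\ref{lem:lifts} and Proposition~\ref{prop:dual}, with $V$ and $W$ exchanged, give
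\[
\Nc_g^\perp=Z_{s_W}\supseteq Z\cap\HH^1_+(K,W)=\bigl(Z^\perp+\HH^1_e(K,V)\bigr)^\perp .
\]
This proves the second equality.

For $x\in t_W$, the image of $\exp_K(x)$ in $\HH^1(K,\BdR^+\otimes W)$ is the obstruction to lifting $x$ to $\DdR(W)$. Hence $\HH^1_g(K,V)^\perp=\HH^1_e(K,W)\cap\HH^1_+(K,W)$. It follows that $\Nc_g^\perp/\HH^1_g(K,V)^\perp$ embeds in $\HH^1_{\mathrm{st}}(K,W)/\HH^1_e(K,W)$, and $\rho_g(K)\le d$ by Lemma~\ref{lem:st}. The same lemma for $V$ gives $\rho_f(K)\le\dim\HH^1_f(K,V)/\HH^1_e(K,V)\le d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:A}]
We have $r(V)\ge1$. Suppose that $\hat L$ is not perfectoid. If $L/K$ is finite, then $\HH^1_{\Iw,g}(K,L,T)=\HH^1_g(L,T)$ has positive rank by \eqref{eq:dim}. If $L/K$ is infinite, the rank is at least $[F:\Qp]-d$ for every $F\subseteq L$, and so is infinite.
\end{proof}

\section{Universal norms over perfectoid fields}\label{sec:perf}

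In \S\S\ref{subsec:field}--\ref{subsec:ode} we assume that $\hat L$ is perfectoid.

\subsection{A differential field}\label{subsec:field}

Write $L$ as an increasing union of finite extensions $K_n$ of $K$, for $n\ge1$. Fix $\varpi$ with $\varpi^{p-1}=-p$. By Proposition~\ref{prop:CG} and a diagonal argument, there is an increasing sequence of finite extensions $E_n\supseteq K_n(\varpi,\sqrt p)$ such that
\begin{equation}\label{eq:tower}
\bigcup_nE_n=\Qpbar,\qquad\delta(E_n)-\delta(K_n)\to0.
\end{equation}
Let $k_n$ be the residue field of $E_n$, and attach $\pi_n,P_n,e_n,\nu_n,Q_n,\xi_n$ to $E_n$ as in \S\ref{subsec:taylor}. The integer $e_n$ is even, and $\nu_n\to\infty$.

Fix a non-principal ultrafilter on the positive integers. From now on, limits in $n$ and the words ``almost all $n$'' refer to it. Let $\Kc$ be the ring of bounded sequences $(a_n)\in\prod_nE_n$ modulo those which tend to $0$. It is a complete valued field for $v(a)=\lim v(a_n)$. It contains $\Qpbar$, and hence $\Cp$.

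Each $a\in E_n$ has a unique expansion $a=\sum_{-e_n<i\le0}a_i\pi_n^i$ with $a_i\in(E_n)_0$, and $v(a)=\min_i(v(a_i)+i/e_n)$. We set
\[
\tau_n(a)=\Tr_{(E_n)_0/\Qp}(a_0),\qquad\partial_n(a)=\sum_iia_i\pi_n^i .
\]
The $a_i$ are all integral if and only if $v(a)>-1$. It follows that
\begin{equation}\label{eq:tau}
\{a:v(a)>-1\}\text{ is the largest fractional ideal on which $\tau_n$ is integral.}
\end{equation}
In the limit we obtain continuous $\Qp$-linear maps $\tau:\Kc\to\Qp$ and $\partial:\Kc\to\Kc$ with $\tau\circ\partial=0$. Since $\tau\ne0$ and $\Kc$ is a field, the pairing $(a,b)\mapsto\tau(ab)$ is non-degenerate.

\begin{lemma}\label{lem:derivation}
If $f_n\in u^{-2e_n}\Oc_{(E_n)_0}[u]$, then $\partial$ maps $(f_n(\pi_n))_n$ to $((\partial f_n)(\pi_n))_n$. Consequently $\partial$ is a derivation of $\Kc$, and its field of constants $\Kc^\partial$ contains $\Cp$.
\end{lemma}

\begin{proof}
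Let $f'_n$ be the Laurent polynomial given by the above expansion of $f_n(\pi_n)$. Then $p^2u^{2e_n}(f_n-f'_n)$ is an integral polynomial vanishing at $\pi_n$, and hence an integral multiple of $P_n$. So $\partial(f_n-f'_n)$ takes at $\pi_n$ a value of valuation $\ge\nu_n-4$. This proves the first assertion, and the Leibniz rule follows. A continuous $\Qp$-linear derivation kills $\Qpbar$ and its closure.
\end{proof}

Let $\mathfrak k$ be the residue field of $\Kc$. Consider the ring of sequences $(f_n)\in\prod_nk_n(\!(u)\!)$ with $\lim\ord(f_n)/e_n\ge0$, modulo the ideal on which this limit is positive. The maps $\sum c_iu^i\mapsto\sum[c_i]\pi_n^i$ identify this quotient with $\mathfrak k$. The Cartier operator
\[
\psi\Bigl(\sum c_iu^i\Bigr)=\sum c_{pi}^{1/p}u^i
\]
therefore induces an additive map $\psi:\mathfrak k\to\mathfrak k$, which satisfies $\psi(a^pb)=a\psi(b)$. Let $\mathfrak k_\infty$ be the perfect field $\bigcap_j\mathfrak k^{p^j}$.

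\begin{lemma}\label{lem:constants}
If $c\in\Kc^\partial$ and $v(c)\ge0$, then the reduction of $c$ lies in $\mathfrak k_\infty$.
\end{lemma}

\begin{proof}
Write $c_n=\sum_{-e_n/2\le i<e_n/2}a_{n,i}\pi_n^i$ with $a_{n,i}\in(E_n)_0$. These coefficients are integral for almost all $n$. By Lemma~\ref{lem:derivation}, $\min_iv(ia_{n,i})$ tends to infinity. For fixed $j$, we may thus omit the terms with $p^j\nmid i$ without changing $c$. The reduction of $c$ is then represented by elements of $k_n(\!(u^{p^j})\!)$.
\end{proof}

\subsection{Iwasawa cohomology and the Cartier operator}

Let $L'$ be a finite extension of $L$ and $A$ a finite $p$-primary $G_K$-module. By local duality, the Iwasawa cohomology group $\HH^1_\Iw(L',A)$ is the Pontryagin dual of $\HH^1(L',\Hom(A,\mu_{p^\infty}))$. Since $G_L$ has $p$-cohomological dimension $\le1$, this group is left exact in $A$. For the same reason the restriction maps along finite extensions of $L'$, which are dual to corestriction maps, are injective. Set
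\[
I_k=\varinjlim_{L'}\HH^1_\Iw(L',\Z/p^k),\qquad\Hc=\varprojlim_kI_k .
\]
Left exactness gives an exact sequence $0\to\Hc\xrightarrow{p}\Hc\to I_1$. Thus $\Hc$ is torsion-free and $p$-adically separated, and $\Hc/p\Hc\subseteq I_1$. Restriction to fields $L'$ over which $T/p^kT$ is trivial defines an injection
\begin{equation}\label{eq:inj}
\HH^1_\Iw(K,L,T)=\varprojlim_{F\subseteq L}\HH^1(F,T)\hookrightarrow T\otimes_{\Zp}\Hc ,
\end{equation}
which is functorial in $T$.

An element $z\in I_k$ is represented by a character $L'^\times\to\Z/p^k$, where $L'=LK'$ with $K'/K$ finite. For large $n$, let $z_n:E_n^\times\to\Z/p^k$ be its composite with the norm from $E_n$ to $K'K_n$. Up to finitely many terms, the sequence $(z_n)$ depends only on $z$. In cohomological terms, $z_n$ is the restriction to $E_n$ of the component of $z$ at $K'K_n$.

By \eqref{eq:tau}, there is $\eta_{n}\in E_n$ with $v(\eta_n)>-1/2$ such that
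\begin{equation}\label{eq:eta}
z_n(\exp(p\varpi a))\equiv\tau_n(\eta_na)\pmod{p^k}\qquad\text{for all $a\in E_n$ with $v(a)\ge-1/2$.}
\end{equation}
It is unique modulo elements of valuation $>k-1/2$. For $z\in\Hc$, the elements $(\eta_n)_n$ of $\Kc$ obtained for $k=1,2,\dots$ thus converge to an element $\eta(z)$. The map $\eta:\Hc\to\Kc$ is $\Zp$-linear. For $a=(a_n)\in\prod_n\Oc_{E_n}$ and fixed $k$, we have for almost all $n$
\begin{equation}\label{eq:eta2}
\tau(\eta(z)a)\equiv z_n(\exp(p\varpi a_n))\pmod{p^k}.
\end{equation}
The element $\eta(z)$ plays the role of the logarithmic derivative in the classical explicit reciprocity laws.

\begin{lemma}\label{lem:cartier}
Let $z\in\Hc\setminus p\Hc$. Then $v(\eta(z))=0$, and the reduction of $\eta(z)$ is fixed by $\psi$.
\end{lemma}

\begin{proof}
We use \eqref{eq:eta} with $k=1$; the element $(\eta_n)_n$ differs from $\eta(z)$ by an element of valuation $\ge1/2$. If $v(a)>0$, then $\exp(p\varpi a)=\exp(\varpi a)^p$ is killed by $z_n$. Hence $v(\eta_n)\ge0$ by \eqref{eq:tau}.

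The image of $z$ in $I_1$ is a non-zero character of some $L'^\times/p$, where we may assume that $L'=LK'$ with $\varpi\in K'$. As $\hat L'$ is perfectoid, each class in $L'^\times/p$ contains an element $1+b$ with $v(b)\ge1$. If $v(b)<p/(p-1)$, choose $b_1\in L'$ with $b/b_1^p\equiv1\pmod p$. Then $(1+b)/(1+b_1)^p=1+b'$ with $v(b')\ge1+v(b)/p$. Iterating, we see that for $0<\varepsilon<1/4$ there is $a\in L'$ with $v(a)\ge-\varepsilon$ and $z(\exp(p\varpi a))\ne0$. By \eqref{eq:tower}, for large $n$ we can write $a=\Tr_{E_n/K'K_n}(a_n)$ with $v(a_n)\ge-2\varepsilon$. Then $\tau_n(\eta_na_n)\not\equiv0\pmod p$, so that $v(\eta_n)\le2\varepsilon$. This proves that $v(\eta(z))=0$.

Now let $a=[c]\pi_n^{-i}$, with $c\in k_n$ and $0\le i\le e_n/4p$. Modulo elements of valuation $>p/(p-1)$, the binomial and exponential series give
\[
(1+\varpi a)^p\equiv1+p\varpi(a-a^p)\equiv\exp(p\varpi(a-a^p)).
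\]
The right-hand side is therefore a $p$-th power, and $\tau_n(\eta_na)\equiv\tau_n(\eta_na^p)\pmod p$. If $\eta_n=\sum_{j\ge0}[c_j]\pi_n^j$, this reads $\Tr_{k_n/\Fp}(c_ic)=\Tr_{k_n/\Fp}(c_{pi}c^p)$. As $c$ is arbitrary, $c_i=c_{pi}^{1/p}$ for all $i\le e_n/4p$, which proves the second assertion.
\end{proof}

\begin{proposition}\label{prop:independence}
The map $\Kc^\partial\otimes_{\Zp}\Hc\to\Kc$ induced by $\eta$ is injective.
\end{proposition}

\begin{proof}
A finite dimensional subspace of $\Hc[1/p]$ meets $\Hc$ in a lattice, and a basis $z^1,\dots,z^r$ of this lattice is linearly independent in $\Hc/p\Hc$. By Lemma~\ref{lem:cartier}, the reductions $\bar\eta^i\in\mathfrak k$ of the $\eta(z^i)$ are fixed by $\psi$ and independent over $\Fp$. They are then independent over $\mathfrak k_\infty$. Indeed, take a shortest relation $\sum c_i\bar\eta^i=0$, with one coefficient equal to $1$. Applying $\psi$ and subtracting gives $c_i=c_i^{1/p}$ for all $i$, so that the relation is defined over $\Fp$. Finally, a relation between the $\eta(z^i)$ over $\Kc^\partial$ could be normalised and reduced to a non-trivial relation over $\mathfrak k_\infty$, by Lemma~\ref{lem:constants}.
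\end{proof}

\subsection{A differential equation for universal norms}\label{subsec:ode}

Let $x\in t_W$ be non-zero, and let $m\ge1$ be minimal with $x\in Y_m(W)$. We identify $W$, $X_1(W)$ and $Y_1(W)$ with $\Qp t\otimes V^*$, $U\otimes V^*$ and $\Cp\otimes V^*$. Choose a basis $(\lambda_i)$ of $T^*$ and write
\[
w=t^{m-1}x=\sum_{i=1}^dc_i\otimes\lambda_i\in\Cp\otimes V^* .
\]
This is a non-zero linear map $V\to\Cp$, on which $G_K$ acts through a character. Its kernel $V'$ is thus a proper subrepresentation of $V$. Set $T'=T\cap V'$.

\begin{proposition}\label{prop:ode}
The image of $\HH^1_{\Iw,Kx}(K,L,T)$ in $\HH^1_\Iw(K,L,T/T')$ has rank at most $(m-1)d^2$.
\end{proposition}

\begin{proof}
Let $y\in\HH^1_{\Iw,Kx}(K,L,T)$, and let $y_n$ be the restriction to $E_n$ of its component at $K_n$. Restriction is adjoint to corestriction, so
\begin{equation}\label{eq:orth}
\langle y_n,\exp_{E_n}(bx)\rangle=0\qquad\text{for all }b\in E_n.
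\end{equation}
Using \eqref{eq:inj}, we set
\[
\Phi(y)=\sum_ic_i\otimes\lambda_i(y)\in\Cp\otimes_{\Zp}\Hc,\qquad\eta_y=\sum_ic_i\,\eta(\lambda_i(y))\in\Kc .
\]

\emph{Step 1: the leading term.} Let $Q=(Q_n(\pi_n))_n\in\Kc^\times$ and $\nabla=Q^{-1}\partial$. The elements $\theta(\xi_n/t)$ of $\Cp$ all have valuation $-1/(p-1)$. By \eqref{eq:leading} in $\B_2$ with $f=u$, the sequence $p^{\nu_n}\pi_n+\pi_nQ_n(\pi_n)^{-1}\xi_n$ tends to $0$. Moreover the cyclotomic character tends uniformly to $1$ on $G_{E_n}$. Hence $(g-1)\theta(\xi_n/t)\to0$ uniformly for $g\in G_{E_n}$. By Ax's inequality \cite{Ax}, whose constant does not depend on the field, there are $\alpha_n\in E_n$ with $\alpha_n-\theta(\xi_n/t)\to0$. Let $\alpha=(\alpha_n)_n\in\Kc^\times$.

Let $a=(a_n)$ be a bounded sequence, and let $(a'_n)$ represent
\[
a'=\frac{(-\alpha)^{m-1}}{(m-1)!}\,\nabla^{m-1}a .
\]
Set $x_n=p^{(m-1)\nu_n}a_nx$. By \eqref{eq:leading} and Lemma~\ref{lem:derivation}, the sequence $x_n-a'_nw$ tends to $0$ in $Y_m(W)$.

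\emph{Step 2: the limit of \eqref{eq:orth}.} Let $(a_{i,n})_n$ represent $a'c_i/p\varpi\in\Kc$. After multiplying $a$ by a power of $p$, we may assume that $a_{i,n}\in\Oc_{E_n}$. Set $u_{i,n}=\exp(p\varpi a_{i,n})$, choose compatible $p$-power roots $u_{i,n}^\flat$, and let
\[
\beta_n=\sum_i\log[u_{i,n}^\flat]\otimes\lambda_i\in X_1(W).
\]
The elements $\log[u_{i,n}^\flat]$ lie in $\mathbf A_{\mathrm{cris}}$, and so are bounded. The image of $\beta_n$ in $Y_m(W)$ differs from $x_n$ by a null sequence. Hence $x_n$ has a preimage in $X_m(W)$ which differs from $\beta_n$ by a null sequence. Also $(g-1)\lambda_i\to0$ uniformly on $G_{E_n}$.

It follows that, for fixed $k$ and almost all $n$, the class $\exp_{E_n}(x_n)$ is represented by a cocycle with values in $T^*(1)$ which is congruent modulo $p^k$ to $\sum_i\kappa_{u_{i,n}}t\otimes\lambda_i$. So \eqref{eq:orth} gives
\[
\sum_i\lambda_i(y)_n(u_{i,n})\equiv0\pmod{p^k}.
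\]
By \eqref{eq:eta2}, and since $k$ is arbitrary, $\tau(\eta_ya'/\varpi)=0$.

\emph{Step 3: the equation.} Set $h_y=\alpha^{m-1}\eta_y/\varpi Q$. We have shown that $\tau(Qh_y\nabla^{m-1}a)=0$ for all $a\in\Kc$. The identity $\tau\circ\partial=0$ gives $\tau(Qh\nabla a)=-\tau(Qa\nabla h)$ for all $a,h\in\Kc$. By non-degeneracy we obtain
\[
\nabla^{m-1}h_y=0 .
\]
The operator $\nabla$ is $\Kc^\partial$-linear with a one-dimensional kernel, so the kernel of $\nabla^{m-1}$ has dimension $\le m-1$ over $\Kc^\partial$. By Proposition~\ref{prop:independence}, the elements $\Phi(y)$ span a $\Cp$-space of dimension $\le m-1$ as $y$ varies. They therefore all lie in $\Cp\otimes\Hc'$, for a subspace $\Hc'$ of $\Hc[1/p]$ of dimension $\le(m-1)d$. Since $w:V/V'\to\Cp$ is injective, the image of $y$ in $(V/V')\otimes\Hc[1/p]$ lies in $(V/V')\otimes\Hc'$. We conclude by the injectivity of \eqref{eq:inj} for $T/T'$.
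\end{proof}

\begin{corollary}\label{cor:perf}
The quotient of $\HH^1_{\Iw,g}(K,L,T)$ by the image of $\HH^1_\Iw(K,L,T\cap V^+)$ has finite rank, bounded in terms of $V$.
\end{corollary}

\begin{proof}
We prove by induction on $d$ the same statement for $\HH^1_{\Iw,s}$ and $V_s$, for every $s\subseteq t_W$; the corollary is the case $s=s_W$. If $s=0$, then $V_s=V$. Otherwise choose a non-zero $x\in s$, and let $s'$ be the image of $s$ in $t_{V'^*(1)}$. Then $V_s=V'_{s'}$. An element of $\HH^1_{\Iw,s}(K,L,T)$ which vanishes in $\HH^1_\Iw(K,L,T/T')$ comes from $\HH^1_\Iw(K,L,T')$, and even from $\HH^1_{\Iw,s'}(K,L,T')$ by functoriality of the pairing. We conclude by Proposition~\ref{prop:ode} and the induction hypothesis.
\end{proof}

\subsection{A characterisation of perfectoid fields}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The third condition implies the second, and the second implies the first by Theorem~\ref{thm:A}. Assume that $\hat L$ is perfectoid. By Corollary~\ref{cor:perf}, the dimension of $\Nc_g(F,L,V)$ exceeds that of $\HH^1(F,V^+)$ by at most a constant. By \eqref{eq:dim} and the Euler characteristic formula, there is a constant $C$, depending only on $V$, with
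\[
\rho_g(F)\ge[F:\Qp]\bigl(r(V)-\dim V^+\bigr)-C\qquad\text{for all }F\subseteq L.
\]
As $L/K$ is infinite, the third condition holds if $\dim V^+<r(V)$.

Assume now that $\dim V^+=r(V)$ and that $L$ is the cyclotomic $\Zp$-extension. Set $T^+=T\cap V^+$ and $A=\Hom(T^+,\mu_{p^\infty})$. The cokernel of $\HH^1_\Iw(K,L,T^+)\to\HH^1(F,T^+)$ is dual to $\HH^1(\Gal(L/F),A^{G_L})$, which is a subquotient of $A$. It therefore has rank $\le d$. The kernel of $\HH^1(F,V^+)\to\HH^1(F,V)$ also has dimension $\le d$. Hence $\dim\Nc_g(F,L,V)\ge[F:\Qp]\,r(V)-2d$, and $\rho_g(F)\le5d$ by \eqref{eq:dim}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
The first statement combines Corollaries~\ref{cor:A} and~\ref{cor:perf}. If $V$ is de Rham, then $\HH^1_g(F,V)=\HH^1_{\mathrm{st}}(F,V)$ by (d) of \S\ref{subsec:rings}, so that $\rho_e(F)\ge\rho_g(F)-d$ by Lemma~\ref{lem:st}. The second statement thus follows from Theorems~\ref{thm:A} and~\ref{thm:B}.
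\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Local class field theory}\label{subsec:cft}

Let $\hat L$ be non-perfectoid and $V=\Qp(1)$. Then $\HH^1_L(F,\Qp)$ is zero if $f_p(L)<\infty$, and is the line of unramified characters otherwise. Theorem~\ref{thm:A} says that the universal norms span $\HH^1(F,\Qp(1))$ in the first case, and the subspace of units in the second, in agreement with class field theory. For $V=\Qp(1)^{\oplus d}$ and $L$ the maximal unramified extension of $K$, we get $\rho_g(F)=d$.

\subsection{Abelian varieties}

Let $A$ be an abelian variety over $K$ and $T=T_p(A)$. The three Bloch--Kato groups are equal to the $p$-adic completion of $A(F)$ \cite[Example~3.11]{BK}. If $A$ has good non-ordinary reduction, then $V$ does not satisfy Panchishkin's condition. Thus $\hat L$ is non-perfectoid if and only if the universal norms have finite index in this completion for every $F\subseteq L$. This is the setting of \cite{CG}.

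\subsection{Representations which are not de Rham}

Let $V$ be irreducible of dimension $2$, with one Sen weight equal to $0$ and the other not an integer. Then $\DdR(W)$ is a line and $\Fil^0\DdR(W)=0$, so that $r(V)=1$ and $V^+=0$. Moreover $t_V=0$, and there are no non-zero exponential classes in $\HH^1(F,V)$. Nevertheless, if $\hat L$ is not perfectoid, the universal norms in $\HH^1_g(F,T)$ have rank at least $[F:\Qp]-2$ for every $F\subseteq L$. If $\hat L$ is perfectoid, the whole module $\HH^1_{\Iw,g}(K,L,T)$ vanishes: it is torsion-free by \eqref{eq:inj}, and has rank $0$ by Proposition~\ref{prop:ode} with $m=1$.

\end{document}
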